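\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}

\title{Index problems for game automata: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index problems ask how many priorities a non-deterministic, alternating, or weak alternating parity automaton needs in order to recognize a given regular set of infinite trees. Facchini, Murlak, and Skrzypczak showed that all three are decidable for the languages of game automata. Their proof treats the problems separately, and for two of them it relies on earlier solutions for deterministic automata.

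We give a short proof that assumes nothing about the deterministic case. One criterion and one automaton construction settle both the non-deterministic and the alternating problem. The weak problem is settled by a direct induction on the number of priorities.
\end{abstract}

\section{Introduction}

Since the work of B\"uchi~\cite{Buchi} and Rabin~\cite{Rabin69}, automata have been the main tool for deciding logical properties of infinite words and trees. The complexity of a parity automaton is measured by the range $(i,j)$ of its priorities, known as its Rabin--Mostowski index. Each class $\mathfrak C$ of automata thus gives rise to a decision problem.

\smallskip
\noindent\textbf{Index problem for $\mathfrak C$:} \emph{does a given regular tree language have an automaton in $\mathfrak C$ of a given index $(i,j)$?}
\smallskip

For arbitrary regular languages this is a long-standing question; see~\cite{KNPS} for a recent account. Colcombet and L\"oding~\cite{CL} reduced its non-deterministic version to a boundedness problem, and Idir and Lehtinen~\cite{IL} gave another proof of that reduction. For languages of deterministic automata, the index problems were solved by Niwi\'nski and Walukiewicz~\cite{NW98,NW03,NW05} and, in the weak case, by Murlak~\cite{Murlak08}. Facchini, Murlak, and Skrzypczak went on to game automata, in which either player may be the one to choose a direction.

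\begin{theorem}[\cite{FMS}]\label{thm:main}
Given a language recognizable by a game automaton and an index $(i,j)$, one can decide whether the language is recognized by
\begin{enumerate}
\item a non-deterministic automaton of index $(i,j)$,
\item an alternating automaton of index $(i,j)$,
\item a weak alternating automaton of index $(i,j)$.
\end{enumerate}
When such an automaton exists, it can be constructed.
\end{theorem}

The proof in~\cite{FMS}, the only one we know of, has three separate parts. Item (1) is reduced to the main theorem of~\cite{NW05}. Item (2) uses a recursive calculus of index classes, simulations between automata with exits, and two families of hard languages. Item (3) uses a second calculus, three automaton constructions, and the algorithm of~\cite{Murlak08} together with an invariant from its correctness proof.

We prove Theorem~\ref{thm:main} without this machinery. We assume only positional determinacy, Rabin's decidability theorem, and textbook facts about the Borel hierarchy. Two observations account for the saving.

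The first is that (1) and (2) have the same obstruction, a chain of nested loops with alternating winners. For (2) the chain must branch at every step, and for (1) at every other step. A step without branching can be bypassed by letting a player announce the loop in which the play will stay. All such steps are handled at once, in one construction that serves both problems (Section~\ref{sec:strong}).

The second is that the same announcement solves (3), if the induction is on the index and not on the components of the automaton. The announcement costs one priority, and everything that branches off the announced loop is covered by the inductive hypothesis (Section~\ref{sec:weak}).

Many ingredients are borrowed. Chains of loops go back to Wagner~\cite{Wagner}, and splits to~\cite{NW03}. Our split chains play the role of the patterns of~\cite{NW05} and the edelweisses of~\cite{FMS}. The forest of loops is the alternating cycle decomposition~\cite{CCF}; see also~\cite{CM}. Letting a player commit to a component is an idea used in~\cite{Murlak08,FMS}. Lemma~\ref{lem:nondet} is a pumping argument in the manner of~\cite{Rabin70,Niw86}. Lemma~\ref{lem:alt} condenses the game of finite strategies from~\cite{FMS}, and we combine it with Arnold's diagonal argument~\cite{Arnold}. Section~\ref{sec:weak} uses replication~\cite{Skur,Murlak08,FMS} and extends Murlak's construction for the weak index $(1,4)$ to all indices.

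\section{Preliminaries}

\subsection{Trees}

A \emph{tree} over a finite alphabet $A$ is a map $t\colon\{\dL,\dR\}^*\to A$. A map $f$ from trees to trees is \emph{contracting} if, for each $n$, the labels of $f(t)$ at depth $n$ depend only on the labels of $t$ at smaller depths. Such a map has a fixed point, which is built level by level.

Trees carry the product topology, with Borel classes $\bS n$ and $\bP n$. A set is \emph{$\bP n$-hard} if each $\bP n$ subset of $\{0,1\}^\omega$ is its preimage under a continuous map, and likewise for $\bS n$.

\begin{fact}[{\cite[Sections 22--23]{Kechris}}]\label{fact:borel}
No $\bP n$-hard set is in $\bS n$. The set $\{0^\omega\}$ is $\bP1$-hard, and the set of sequences with infinitely many ones is $\bP2$-hard.
\end{fact}

\subsection{Automata and games}

An \emph{alternating automaton} $\A$ has a finite set of states $Q$, priorities $\Omega\colon Q\to\mathbb N$, and transitions $\delta(q,a)$ built with $\vee$ and $\wedge$ from $\top$, $\bot$, and atoms $(q',d)\in Q\times\{\dL,\dR\}$.

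Its game on a tree $t$ has positions $(v,q)$, of depth $|v|$ and priority $\Omega(q)$. In a round starting at $(v,q)$, the players descend through $\delta(q,t(v))$, with $\exists$ resolving disjunctions and $\forall$ conjunctions. At $\top$ player $\exists$ wins, at $\bot$ player $\forall$ wins, and at $(q',d)$ the play moves to $(vd,q')$. An infinite play is won by $\exists$ if the least priority seen infinitely often is even, and by $\forall$ otherwise. One of the players has a positional winning strategy~\cite{EJ,Most91a}. We write $L(\A,q)$ for the set of trees on which $\exists$ wins from $(\varepsilon,q)$. Emptiness and equality of such languages are decidable~\cite{Rabin69}.

An automaton has \emph{index} $(i,j)$ if its priorities lie in $\{i,\dots,j\}$. It is \emph{weak} if priorities never decrease along transitions. In both definitions $\top$ and $\bot$ count as looping states of even and odd priority, respectively. Shifting all priorities by $2$ preserves the language. The \emph{dual} automaton exchanges the roles of the players and adds $1$ to the priorities; it recognizes the complement.

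An automaton is \emph{non-deterministic} if its transitions are disjunctions of formulae $\top$, $\bot$, $(q,d)$, and $(q_\dL,\dL)\wedge(q_\dR,\dR)$. With looping states for $\top$ and $\bot$ the last form suffices. A tree is then accepted if it has a \emph{run}, a labelling by states consistent with the transitions, that satisfies the parity condition on every branch.

The empty and the full language are called \emph{trivial}. Their index problems are immediate, and no other language has index $(i,i)$. So we consider only non-trivial languages and indices with $i<j$.

\section{Game automata}

A \emph{game automaton} is one whose transitions all have one of the forms
\[
\top,\qquad \bot,\qquad (q,d),\qquad (q_\dL,\dL)\vee(q_\dR,\dR),\qquad (q_\dL,\dL)\wedge(q_\dR,\dR).
\]
From now on we fix a game automaton $\A$ and a language $L=L(\A,q_I)$. (If $L$ is given by another kind of automaton, $\A$ can be found by enumerating game automata and testing equivalence.) We replace states with trivial languages by $\top$ or $\bot$, simplify the transitions, and delete unreachable states. Thus every state is reachable from $q_I$, accepts some tree, and rejects some tree.

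\subsection{Loops and splits}

Each atom $(q',d)$ in $\delta(q,a)$ gives an \emph{edge} $(q,a,d)$ from $q$ to $q'$. The two edges of a binary transition are \emph{siblings}. They are \emph{owned} by $\exists$ if the transition is a disjunction, and by $\forall$ if it is a conjunction. Plays of $\A$ are paths in this graph, and a choice between siblings is the only kind of choice a player has. This gives the following.

\begin{fact}\label{fact:part}
If two different plays on the same tree start in the same position and conform to the same strategy of a player, then they separate at a pair of siblings owned by the opponent.
\end{fact}

A \emph{loop} is the set of edges of a non-empty closed path. For a loop $C$, let $\Omega(C)$ be the least priority of a state on $C$. The \emph{winner} of $C$ is $\exists$ if $\Omega(C)$ is even and $\forall$ otherwise; the other player is its \emph{loser}. We speak of $\exists$-loops and $\forall$-loops according to the winner. The union of two loops with a common state is a loop, and if they have the same winner then so does their union.

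A path \emph{fills} $C$ if it uses only edges of $C$, and each of them infinitely often. Every infinite play has a suffix that fills a loop, called its \emph{limit}. The play and its limit have the same winner.

\begin{definition}
A \emph{split} is a pair of loops $C\supseteq D$ with different winners, such that some edge of $D$ is owned by the loser of $D$ and has its sibling in $C$.
\end{definition}

\subsection{Terms}

For the lower bounds we build trees from edges, as with the resolving trees of~\cite{FMS}. For an edge $e=(q,a,d)$, let $e[x]$ be the tree with root label $a$, the subtree $x$ in direction $d$, and a fixed \emph{side tree} in the other direction. If $e$ has a sibling, leading to a state $r$, we choose a side tree on which the owner of $e$ loses from $r$. For siblings $e,e'$ with letter $a$, the \emph{fork} $(e,e')[x,y]$ has root label $a$ and subtrees $x$ and $y$ in the directions of $e$ and $e'$.

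A \emph{term} is a finite or infinite composition of these operations in which consecutive edges form paths. Its leaves may carry arbitrary trees. In particular, a finite path $w$ gives a term $w[x]$, and an infinite path gives a term without leaves. We identify a term with the tree it denotes. A player who chooses to enter a side tree loses. Hence:

\begin{fact}\label{fact:term}
The winner of the game of $\A$ on a term, played from the state in which the term starts, does not change if the players are forbidden to enter side trees.
\end{fact}

\section{Non-deterministic and alternating index problems}\label{sec:strong}

\begin{definition}
An \emph{$(i,j)$-chain} is a sequence of loops $C_i\supseteq C_{i+1}\supseteq\dots\supseteq C_j$ in which $C_k$ is an $\exists$-loop exactly when $k$ is even. Its \emph{steps} are the numbers $k$ with $i<k\le j$. It is \emph{split at step $k$} if $C_{k-1}\supseteq C_k$ is a split.
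\end{definition}

\begin{theorem}\label{thm:strong}
Let $i<j$.
\begin{enumerate}
\item $L$ has a non-deterministic automaton of index $(i,j)$ if and only if no $(i+1,j+1)$-chain in $\A$ is split at all even steps.
\item $L$ has an alternating automaton of index $(i,j)$ if and only if no $(i+1,j+1)$-chain in $\A$ is split at all steps.
\end{enumerate}
\end{theorem}

Since $\A$ has finitely many loops, both conditions are decidable. Section~\ref{ssec:construction} constructs the required automaton when the condition holds, Section~\ref{ssec:upper} shows that it is correct, and Section~\ref{ssec:lower} shows that the condition is necessary. This proves items (1) and (2) of Theorem~\ref{thm:main}.

\subsection{The algorithm}\label{ssec:construction}

Assume the condition on chains in (1) or in (2). We arrange loops in a forest. The roots are the maximal loops, and the children of $C$ are the maximal loops among those contained in $C$ and won by the loser of $C$. By maximality, distinct roots have no common state, and neither do distinct children of a node. So the nodes passing through a given state lie on one branch.

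Give each root the \emph{level} $i$ or $i+1$, the even one if it is an $\exists$-loop and the odd one otherwise. Children of a node of level $k$ have level $k+1$.

Now prune the forest. Remove, together with its descendants, every node $X$ of level $k\ge i+2$ that does not form a split with its parent. In case (1), do this only for even $k$. All remaining nodes have level at most $j$, because a remaining node of level $j+1$ would end a forbidden chain made of its ancestors.

For a state $q$, let $\lambda(q)$ be the level of the deepest remaining node through $q$, or $i$ if $q$ is on no loop. For a loop $E$, let $\lambda(E)$ be the least value of $\lambda$ on its states.

A \emph{cut} is a removed node whose parent remains. Distinct cuts have no common state, and on a cut of level $k$ the function $\lambda$ is constantly $k-1$. A \emph{bid} is a loop that is contained in a cut and has the same winner as that cut. The next lemma says that $\lambda$ judges all other loops correctly.

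\begin{lemma}\label{lem:level}
For every loop $E$, the number $\lambda(E)$ is the level of the deepest remaining node containing $E$. If $E$ is not a bid, then $\lambda(E)$ and $\Omega(E)$ have the same parity.
\end{lemma}

\begin{proof}
Let $Y$ be that node. Clearly $\lambda(E)$ is at least the level of $Y$. If it were greater, each state of $E$ would lie on a remaining child of $Y$. The union of $E$ and these children would be a loop within $Y$ with no states other than theirs, hence won by their winner. By maximality it would be one of these children, contrary to the choice of $Y$.

If $E$ and $Y$ have different winners, then $E$ is contained in a child of $Y$. This child must be a cut, so $E$ is a bid.
\end{proof}

The automaton $\B$ plays the game of $\A$ with the priorities $\lambda$ and one additional rule. At the start of a round in which no bid is in force, a bid $D$ through the current state may be \emph{placed} by the winner of $D$. Only one player can have this option, since a state lies on at most one cut. Let $D$ lie in a cut of level $k$ with parent $Y$. While $D$ is in force:
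\begin{itemize}
\item taking an edge of $D$ keeps the bid in force;
\item taking an edge of $Y\setminus D$ makes the bidder lose at once;
\item taking an edge outside $Y$ \emph{cancels} the bid;
\item states $q$ with $\Omega(q)=\Omega(D)$ have priority $k-2$ instead of $k-1$.
\end{itemize}
Formally, $\B$ has states $q$ and $(q,D)$. The transition from $(q,D)$ is $\delta(q,a)$ with each atom changed according to the first three items. The transition from $q$ joins $\delta(q,a)$ with the transitions from all the states $(q,D)$, by $\vee$ if the bidder is $\exists$ and by $\wedge$ if it is $\forall$.

Cuts have levels between $i+2$ and $j+1$, so $\B$ has index $(i,j)$. In case (1) only $\exists$ can bid, so $\B$ is non-deterministic once constants are simplified.

\subsection{Upper bounds}\label{ssec:upper}

\begin{lemma}\label{lem:upper}
$L(\B,q_I)=L$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy of either player $P$ in the game of $\A$ on a tree $t$. We show that $P$ wins the game of $\B$ on $t$. Player $P$ follows $\sigma$ and, whenever possible, places a bid $D$ such that some continuation of the current play conforms to $\sigma$ and fills $D$. Fix such a continuation and call it the \emph{witness} of the bid.

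By Fact~\ref{fact:part}, the play can leave the witness only by the sibling of an edge of $D$ owned by the opponent. The cut containing $D$ does not form a split with its parent, so this sibling is outside the parent and cancels the bid. Thus the play follows the witness as long as the bid is in force. In particular $P$ never loses through a bid, and so wins all finite plays.

Consider an infinite play, and let $E$ be its limit in $\A$. Since $\sigma$ is winning, $P$ is the winner of $E$.

\emph{Suppose that some bid $D$ stays in force forever}, and let $k$ be the level of its cut. If the bidder is $P$, then the play follows the witness and fills $D$. The least priority seen infinitely often is $k-2$, which favours the bidder. If the bidder is the opponent, then $E\subseteq D$ and the winners of these loops differ, so $\Omega(E)>\Omega(D)$. The priority is eventually always $k-1$, which again favours $P$.

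\emph{Suppose that no bid stays in force forever.} Then $E$ is not a bid. Otherwise, during a suffix filling $E$ no bid could be cancelled, and $P$ would place one if none were in force. By Lemma~\ref{lem:level}, it remains to show that the least priority seen infinitely often is $\lambda(E)$.

Take a cut whose bids are in force infinitely often, with level $k$ and parent $Y$. These bids are cancelled infinitely often, so $E$ shares a state with $Y$ and has an edge outside $Y$. The deepest remaining node containing $E$ is therefore a proper ancestor of $Y$, and $\lambda(E)\le k-2$ by Lemma~\ref{lem:level}. Hence lowering some priorities from $k-1$ to $k-2$ has no effect on the least priority seen infinitely often.
\end{proof}

\subsection{Lower bounds}\label{ssec:lower}

As indices can be shifted by $2$, it suffices to show that a suitably split $(i,j)$-chain rules out the index $(i+1,j+1)$. Fix a chain $C_i\supseteq\dots\supseteq C_j$, a state $p$ on $C_j$, and a path $w$ from $q_I$ to $p$.

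Say that a path from $p$ to $p$ has \emph{rank} $k$ if its set of edges is $C_k$. An infinite concatenation of such paths is won by $\exists$ exactly when the least rank used infinitely often is even. Choose a path $c_k$ of each rank $k$.

Suppose that the chain is split at step $k$, by an edge $e\in C_k$ with sibling $e'\in C_{k-1}$. Write $c_k=uev$, extend $ue'$ to a path $ue'v'$ of rank $k-1$, and put
\[
F_k(x,y)=u\bigl[(e,e')[\,v[x],\,v'[y]\,]\bigr].
\]
In $F_k(x,y)$ one player chooses between reaching $x$ with rank $k$ and reaching $y$ with rank $k-1$. This player is $\forall$ for even $k$ and $\exists$ for odd $k$. We evaluate terms built from the $c_k$ and $F_k$ by Fact~\ref{fact:term}.

\begin{lemma}\label{lem:nondet}
If the chain is split at all even steps, then no non-deterministic automaton of index $(i+1,j+1)$ recognizes $L$.
\end{lemma}

\begin{proof}
Suppose that $\Nn$ is such an automaton, with $n$ states. Let $T_{j+1}(y)=c_j[y]$, and for $k=j,\dots,i$ define
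\[
T_k(y)=
\begin{cases}
T_{k+1}^{\,n}(y)&\text{for odd $k$},\\
T_{k+1}\bigl(F_k(T_k(y),y)\bigr)&\text{for even $k$}.
\end{cases}
\]
The first line is an $n$-fold composition, and the second is unfolded to an infinite term. If $i$ is even, read $F_i(x,y)$ as $c_i[x]$. Call the occurrences of $y$ \emph{holes}. All forks in these terms belong to $\forall$, and by downward induction:
\begin{itemize}
\item[(a)] $T_k$ uses only ranks $\ge k-1$, and for even $k$ each path to a hole uses rank $k-1$;
\item[(b)] every infinite path of $T_k$ is won by $\exists$.
\end{itemize}
For (b), such a path either stays eventually in one copy of $T_{k+1}$, or $k$ is even and is the least rank used infinitely often.

Take $s\in L(\A,p)$. By (b), the tree $w[T_i(s)]$ is in $L$, so $\Nn$ has an accepting run on it. We claim that \emph{each copy of $T_k$ in this tree contains a node where the run has priority at most $k$, and for $k>i$ this node can be chosen on a path to a hole of that copy}. For $k=i$ this contradicts the index of $\Nn$. For $k=j+1$ it is trivial, and we proceed downwards.

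Let $k$ be even. Cross the first copy of $T_{k+1}$ through a node of priority at most $k+1$, enter the first argument of $F_k$, and repeat forever. This branch sees priorities at most $k+1$ infinitely often. Since the run is accepting and $k+1$ is odd, the branch also sees a priority at most $k$. After that, if $k>i$, the second argument of the next $F_k$ is a hole.

Let $k$ be odd. Cross $n$ successive copies of $T_{k+1}$, each through a node of priority at most $k+1$. Two of the $n+1$ endpoints of these crossings carry the same state of $\Nn$. Repeat forever the part of the tree and of the run between these two nodes. By (a), the least rank on the repeated path is $k$. All forks belong to $\forall$, so he can force this path, and the new tree is not in $L$. The new run is therefore rejecting. All its branches except the repeated one end like branches of the old run, so the least priority between the two nodes is odd. Being at most $k+1$, it is at most $k$.
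\end{proof}

\begin{lemma}\label{lem:alt}
If the chain is split at all steps, then for every language $K$ recognized by an alternating automaton of index $(i,j)$ there is a contracting map $f$ with $f^{-1}(L)=K$.
\end{lemma}

\begin{proof}
By dualizing both automata if necessary, assume that $j$ is even. In the automaton for $K$, replace $\top$ and $\bot$ by looping states. Let $G_t$ be its game on $t$, with initial position $z_I$. The positions of $G_t$ and their priorities do not depend on $t$. Call a position \emph{low} if its priority is at most $j-2$.

For finite sets of positions $S$ and $U$, write $S\to U$ if all priorities in $U$ are below $j$ and, from each position of $S$, player $\forall$ can force $G_t$ to reach $U$ in one or more rounds, seeing only priority $j$ in between. List all finite sets of positions as $U_0,U_1,\dots$, so that the positions in $U_n$ have depth at most $n$. Whether $S\to U_n$ holds depends only on the labels of $t$ at depths below $n$.

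Fix an ordering of the positions, and define infinite terms by
\begin{align*}
X_{S,n}&=
\begin{cases}
F_j(X_{S,n+1},\,Y_{U_n})&\text{if $S\to U_n$},\\
F_j(X_{S,n+1},\,c_j^{\,\omega})&\text{otherwise},
\end{cases}\\
Y_U&=
\begin{cases}
F_{j-1}\bigl(Y_{U\setminus\{z\}},\,c_{\Omega(z)}[X_{\{z\},0}]\bigr)&\text{if $z$ is the first low position in $U$},\\
X_{U,0}&\text{if $U$ has no low position}.
\end{cases}
\end{align*}
If a low position exists then $i\le j-2$, so $F_{j-1}$ is defined when it is needed. Put $f(t)=w[X_{\{z_I\},0}]$. The test $S\to U_n$ affects only nodes of depth greater than $n$, so $f$ is contracting.

The game on $f(t)$ proceeds in stages, the first of which starts with $S=\{z_I\}$. In each stage $\forall$ must name a set $U$ with $S\to U$, since otherwise the play has rank $j$ forever and he loses. Then $\exists$ has two options:
\begin{itemize}
\item she \emph{picks} a low $z\in U$; the least rank in the stage is $\Omega(z)$, and the next stage starts with $\{z\}$;
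\item she \emph{passes}; the least rank in the stage is $j-1$, and the next stage starts with the (possibly empty) set of positions of priority $j-1$ in $U$.
\end{itemize}

Suppose that $\exists$ has a winning strategy in $G_t$. She maintains a finite play that conforms to it and ends in the current set $S$. When $\forall$ names $U$, she extends this play against a strategy witnessing $S\to U$, until it reaches some $z\in U$. She picks $z$ if it is low, and passes otherwise. The least rank in the stage is then $\Omega(z)$, which is also the least priority of the added positions. So she wins on $f(t)$.

Suppose that $\forall$ has a positional winning strategy $\sigma$ in $G_t$. He keeps $S$ within the positions reachable from $z_I$ under $\sigma$. Since $j$ is even, every $\sigma$-play from $S$ meets a later position of priority below $j$. He names the set $U$ of the first such positions. This set is finite by K\"onig's lemma, and $S\to U$. If $\exists$ picks only finitely often, he wins with rank $j-1$. Otherwise, $z_I$ and the successive picked positions are joined by $\sigma$-paths whose inner priorities are at least $j-1$. These form a $\sigma$-play, so the least priority picked infinitely often is odd, and he wins again.
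\end{proof}

If $L$ had an alternating automaton of index $(i+1,j+1)$, its complement would have one of index $(i,j)$. Apply Lemma~\ref{lem:alt} to this complement. A fixed point $t=f(t)$ then belongs to $L$ if and only if it does not. This completes the proof of Theorem~\ref{thm:strong}.

\subsection{Corollaries}

The same construction gives the refinement of item (2) proved in~\cite{FMS}. Its case $m=0$ follows from Theorem~\ref{thm:strong} and Corollary~\ref{cor:borel} below.

\begin{corollary}
Let $m\ge1$. If $L$ has alternating automata of both indices $(0,m+1)$ and $(1,m+2)$, then it has one in which each strongly connected component has index $(0,m)$ or $(1,m+1)$.
\end{corollary}

\begin{proof}
Give the roots levels $2$ and $3$, and prune at \emph{every} non-root node that does not form a split with its parent. The proofs of Lemmas~\ref{lem:level} and~\ref{lem:upper} are unchanged. By Theorem~\ref{thm:strong}, each remaining branch has at most $m+1$ nodes. So over a root of level $r$, the automaton $\B$ uses priorities from $r$ to $r+m$, except for bids in cuts of level $r+1$. These use $r-1$ and $r$. They are cancelled only by leaving the root for good, so their states form separate components. It remains to shift each component by an even number.
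\end{proof}

\section{Weak alternating index problem}\label{sec:weak}

In a weak automaton only the parity of the priorities matters, so its language has alternating automata of both indices $(0,1)$ and $(1,2)$. A split is a chain with one step. By Theorem~\ref{thm:strong}, if $\A$ contains a split then no weak automaton recognizes $L$. It remains to treat automata without splits.

\subsection{The algorithm}

A loop $C$ \emph{replicates} a state $r$ if some edge of $C$ is owned by the loser of $C$ and has a sibling leading to $r$.

\begin{definition}
Every loop has \emph{order} $1$. A loop $C$ also has order $n\ge2$ if
\begin{itemize}
\item[(O1)] $C$ replicates a state from which a loop of order $n-1$ with the opposite winner is reachable, or
\item[(O2)] $n=2$ and $C$ contains a loop with the opposite winner.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:weak}
Suppose that $\A$ contains no split. For every state $q$ and every $n\ge1$, the following are equivalent:
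\begin{itemize}
\item[(a)] no $\exists$-loop of order $n$ is reachable from $q$;
\item[(b)] $L(\A,q)$ has a weak automaton of index $(1,n+1)$;
\item[(c)] $L(\A,q)\in\bS n$.
\end{itemize}
Dually, the same holds for $\forall$-loops, the index $(0,n)$, and $\bP n$.
\end{theorem}

The loops of order $n$ can be computed from the definition, and each index with $i<j$ is an even shift of some $(1,n+1)$ or $(0,n)$. So this theorem gives item (3) of Theorem~\ref{thm:main}. Each implication below yields its dual by passing to the dual automaton, which has the same splits and the same orders.

\subsection{Upper bounds}

We prove (a)$\Rightarrow$(b) by induction on $n$. For $n=1$, player $\forall$ wins all infinite plays from $q$, so we give priority $1$ to all states and priority $2$ to $\top$. The inductive step rests on the following lemma.

\begin{lemma}\label{lem:check}
Suppose that $\A$ contains no split, that $n\ge2$, and that the dual of (a)$\Rightarrow$(b) holds for $n-1$. Let $C$ be an $\exists$-loop that does not have order $n$, and let $s$ be a state on $C$. One can construct a weak automaton $\G_{C,s}$ of index $(2,n+1)$ that
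\begin{itemize}
\item[(i)] accepts only trees from $L(\A,s)$, and
\item[(ii)] accepts each tree on which some play from $s$ fills $C$ and conforms to a winning strategy of $\exists$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be a state replicated by $C$. By (O1), no $\forall$-loop of order $n-1$ is reachable from $r$. So $L(\A,r)$ has a weak automaton $\Hh_r$ of index $(0,n-1)$, which we shift to $(2,n+1)$.

If $C$ contains two siblings owned by $\forall$, then it replicates one of its own states. The same loops are reachable from that state as from $s$. So the hypothesis gives an automaton for $L(\A,s)$ itself, and we take it as $\G_{C,s}$. Assume now that $C$ contains no such siblings.

In $\G_{C,s}$, player $\exists$ traces a play of $\A$ from $s$ that uses only edges of $C$. She does so in states of priority $2$, and she loses if no such edge is available. Player $\forall$ may interrupt her in two ways.
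\begin{itemize}
\item When she takes an edge owned by $\forall$, he may take its sibling, leading to a state $r$, and continue in $\Hh_r$.
\item If $n\ge3$, he may at any time start a \emph{test}, which runs in states of priority $3$. The test accepts on reaching a state $q'$ with $\Omega(q')=\Omega(C)$, or a transition with two edges in $C$. Until then it follows the only available edge of $C$, and it rejects if there is none.
\end{itemize}
Rejection needs priority $3$, and acceptance of a test needs priority $4$. So the automaton is weak, of index $(2,n+1)$.

For (ii), let $\exists$ trace the given play. It conforms to a winning strategy, so she wins in each $\Hh_r$ that $\forall$ can enter. Each test follows the play, and accepts at the latest at the next state of priority $\Omega(C)$.

For (i), a winning strategy of $\exists$ in $\G_{C,s}$ traces an infinite play $\pi$ of $\A$, with a limit $D\subseteq C$, such that she wins after every deviation of $\forall$ from $\pi$. It is enough to show that $D$ is an $\exists$-loop. For $n=2$ this holds because (O2) fails. Let $n\ge3$ and suppose that $D$ is a $\forall$-loop. Then $D$ has no state of priority $\Omega(C)$. Moreover, no edge of $D$ has a sibling in $C$: for edges of $\forall$ we assumed this, and an edge of $\exists$ would make $C\supseteq D$ a split. So a test started late enough on $\pi$ runs forever and $\exists$ loses, a contradiction.
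\end{proof}

Assume (a). Take a copy of $\A$ with all states of priority $1$. In each state $s$, allow $\exists$ to switch to $\G_{C,s}$, for any $\exists$-loop $C$ through $s$ that is reachable from $q$. This is a weak automaton of index $(1,n+1)$.

If $\exists$ wins its game from $q$, then she can force the play to reach either $\top$ or a switch that is winning for her. By (i), she then wins the game of $\A$. Conversely, let her follow a winning strategy for $\A$ and switch as soon as some available $\G_{C,s}$ accepts the current subtree. An infinite play without a switch would have a suffix filling an $\exists$-loop, which is impossible by (ii). So she wins, and (b) follows.

\subsection{Lower bounds}

The implication (b)$\Rightarrow$(c) holds for all weak automata~\cite{Most91b,DM}; we recall the argument. By K\"onig's lemma, $\exists$ wins the game of a weak $(1,n+1)$-automaton if and only if, for some $m$, she can force within $m$ rounds a position of priority at least $2$ that is winning for her. A position of priority at least $2$ is always winning if $n=1$. For $n\ge2$ it is winning on a $\bP{n-1}$ set of trees, by induction and duality. So for fixed $m$ the condition is clopen or $\bP{n-1}$, respectively, and the union over $m$ is in $\bS n$.

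The implication (c)$\Rightarrow$(a) follows from Fact~\ref{fact:borel} and the next lemma.

\begin{lemma}
If an $\exists$-loop $C$ of order $n$ is reachable from $q$, then $L(\A,q)$ is $\bP n$-hard.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $w$ be a path from $q$ to a state $p$ on $C$, and let $c$ be a path from $p$ to $p$ whose set of edges is $C$.

For $n=1$, take a tree $s\notin L(\A,p)$. Map $0^\omega$ to $wc^\omega$, and each sequence beginning with $0^m1$ to $wc^m[s]$. This is a continuous reduction of $\{0^\omega\}$ to $L(\A,q)$.

In case (O2), choose $p$ on a $\forall$-loop $D\subseteq C$, and let $d$ be a path from $p$ to $p$ whose set of edges is $D$. Replace each $1$ in a sequence by $c$ and each $0$ by $d$, and prefix the result with $w$. This term is accepted exactly when the sequence has infinitely many ones.

In case (O1), an edge $e\in C$ owned by $\forall$ has a sibling leading to a state $r$, and $L(\A,r)$ is $\bS{n-1}$-hard by the dual inductive hypothesis. Hence every $\bP n$ set has the form $\bigcap_m g_m^{-1}(L(\A,r))$ with continuous maps $g_m$. Map $x$ to the term $wc^\omega$ with the side tree at the $m$-th occurrence of $e$ replaced by $g_m(x)$, for each $m$. This map is continuous. Since $\exists$ wins the path $wc^\omega$, the tree is accepted exactly when all $g_m(x)$ are in $L(\A,r)$.
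\end{proof}

This completes the proofs of Theorems~\ref{thm:weak} and~\ref{thm:main}.

\subsection{Weak index and Borel rank}

Finally, we recover the coincidence of the weak and Borel hierarchies shown in~\cite{FMS}. The proof also bounds the search for the least weak index.

\begin{corollary}\label{cor:borel}
The following are equivalent: $\A$ contains no split; $L$ has a weak automaton; $L$ is Borel. Consequently, $L$ has a weak automaton of index $(1,n+1)$ if and only if $L\in\bS n$, and dually.
\end{corollary}

\begin{proof}
Languages of weak automata are Borel. If there is a split, then by Lemma~\ref{lem:alt} all languages of index $(0,1)$, or all languages of index $(1,2)$, reduce continuously to $L$. Both classes contain non-Borel sets~\cite{NW03}, so $L$ is not Borel.

Suppose that there is no split. A loop of order $n\ge2$ begins a sequence of $n-1$ loops with alternating winners, each replicating a state from which the next is reachable. Suppose that three consecutive ones lie in the same maximal loop $M$. Then each of the first two has an edge owned by its loser with the sibling in $M$, and one of them forms a split with $M$. So each maximal loop contains at most two members of the sequence, and $n-1\le2|Q|$. Thus condition (a) of Theorem~\ref{thm:weak} holds for $n=2|Q|+2$.
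\end{proof}

\end{document}
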